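# The stepping stone model in an unbounded random environment: optimal moment conditions and the effective population density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien (2019) studied the one-dimensional stepping stone model with stationary ergodic deme sizes $N_x$ bounded away from $0$ and $\infty$, and obtained the heat equation with Wright–Fisher noise as its scaling limit. We determine the limit for every stationary ergodic environment. A non-degenerate Wright–Fisher equation appears if and only if $\mathbb E N_0^3<\infty$ and $\mathbb E[(N_0N_1)^{-1}]<\infty$. We also correct the published noise coefficient: heterogeneity lowers the effective population density instead of raising it. For i.i.d. deme sizes we go beyond the third moment. After a suitable renormalisation of the population size, the same equation arises exactly when $\mathbb E[N_0^2+N_0^{-1}]<\infty$. If the third moment is infinite, the noise coefficient is an explicit mean capacity.

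## 1. Introduction

### 1.1 The model

Let $(N_x)_{x\in\mathbb Z}$ be a stationary ergodic sequence in $(0,\infty)$, and put $S_x=N_{x-1}+N_x+N_{x+1}$. We write $\mathbb P,\mathbb E$ for the law of the environment and $P,E$ for laws in a fixed environment. For $m,\lambda>0$, the allele frequencies $p_t(x)\in[0,1]$ solve

$$
dp_t(x)=\mathcal Lp_t(x)\,dt+\sqrt{\frac{p_t(x)(1-p_t(x))}{\lambda N_x}}\,dW^x_t,
\qquad
\mathcal Lf(x)=m\sum_{y=x\pm1}\frac{N_y}{S_x}\,(f(y)-f(x)),
$$

where the $W^x$ are independent Brownian motions. The total jump rate of $\mathcal L$ is at most $m$. Hence the usual proofs of existence (finite-volume approximation) and pathwise uniqueness (Yamada–Watanabe, in the norm $\sup_xE|\cdot|$) need no bounds on $N$; see [SS].

Let $L\to\infty$ along a sequence with $L\geq3$, take $\lambda=\lambda_L$, and set

$$
u^L_t=\frac1L\sum_xp_{L^2t}(x)\,\delta_{x/L}.
$$

This process lives in the space $\mathcal M$ of Radon measures on $\mathbb R$ with the vague topology. The symbol $\Rightarrow$ denotes convergence in law in $C([0,\infty),\mathcal M)$. Initial data are deterministic and satisfy

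$$
p_0^L(\lfloor L\,\cdot\rfloor)\to u_0\quad\text{in }L^1_{\rm loc}(\mathbb R). \tag{I}
$$

Put

$$
a=\mathbb E[N_0S_0],\qquad b=\mathbb E\frac1{N_0N_1},\qquad \sigma^2=\frac{2m}{ab}.
$$

By Hölder's inequality, $a<\infty$ if and only if $\mathbb EN_0^2<\infty$, and $\mathbb E[N_0S_0^2]<\infty$ if and only if $\mathbb EN_0^3<\infty$.

### 1.2 The limit processes

Let $\sigma>0$ and $\gamma\in[0,\infty]$. Take independent Brownian motions $B^1,\dots,B^k$ with variance parameter $\sigma^2$ and transition density $g_t$. Let $\ell^{ij}_t=\int_0^t\delta_0(B^i_s-B^j_s)\,ds$.

For $i<j$ and $\gamma<\infty$, let $T_{ij}$ be the first time that $\gamma\ell^{ij}$ exceeds an $\mathrm{Exp}(1)$ variable. These variables are independent of each other and of the paths. For $\gamma=\infty$, let $T_{ij}$ be the first meeting time of $B^i$ and $B^j$. At time $T_{ij}$, remove $j$ if both $i$ and $j$ are still present. Let $\mathcal I_t$ be the set of labels present at time $t$.

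We denote by $\mathrm{WF}(\sigma^2,\gamma)$ the continuous Markov process on measurable functions $\mathbb R\to[0,1]$, viewed as measures, whose transition law is determined by

$$
E_u\prod_{i=1}^k\langle u_t,\phi_i\rangle=\int_{\mathbb R^k}\prod_i\phi_i(x_i)\;E_{\mathbf x}\prod_{i\in\mathcal I_t}u(B^i_t)\,d\mathbf x. \tag{1}
$$

For $\gamma<\infty$, Shiga's duality [Sh, HOV] says that this is the $[0,1]$-valued weak solution, unique in law, of

$$
\partial_tu=\tfrac{\sigma^2}2\,\partial_{xx}u+\sqrt{\gamma\,u(1-u)}\;\dot W. \tag{2}
$$

For $\gamma=\infty$ it is the continuum voter model [Ev, HOV].

### 1.3 Previous results

Equation (2) is a classical limit of homogeneous models [Sh, MT]. Extensions to metric graphs and to other noise coefficients are in [Fa, GY].

For the present model, the best result I know is the main theorem of Forien [Fo, §1.2]. It assumes $K^{-1}\le N_x\le K$, $\lambda_L=L$, and initial data that are uniformly Lipschitz after rescaling. It asserts almost sure convergence to (2), with the above $\sigma^2$ and with noise coefficient

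$$
\gamma_{\rm F}=\frac{\mathbb E[N_0S_0^2]}{\mathbb E[(N_0S_0)^2]}.
$$

The invariance principle for a single lineage is classical, even without ellipticity [St, KK]. For two lineages, Noda [No] proves general convergence theorems for collision measures, and identifies the square of the invariant measure as their natural weight. His theorems require convergence of the weighting measures and a uniform short-time bound on their potentials. We assume no such uniform bound. Moreover, in Corollary C below with $\alpha<3$, the weighting measures have diverging local mass.

### 1.4 New results

**Theorem A (all ergodic environments).** Let $\lambda_L=L$. If $a,b<\infty$, then for almost every environment and all initial data satisfying (I),

$$
u^L\Rightarrow \mathrm{WF}(\sigma^2,\gamma)\text{ started from }u_0,\qquad
\gamma=\frac{\mathbb E[N_0S_0^2]}{(\mathbb E[N_0S_0])^2}\in(0,\infty]. \tag{3}
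$$

If $ab=\infty$, then for almost every environment the evolution freezes. Precisely, if the convergence in (I) is locally uniform and $u_0$ is continuous, then $u^L_t\to u_0$ in probability for every $t$. This last statement holds for any choice of $\lambda_L$.

Thus, at Forien's scaling, the limit is (2) with $\sigma^2,\gamma\in(0,\infty)$ **if and only if** $\mathbb EN_0^3<\infty$ and $\mathbb E[(N_0N_1)^{-1}]<\infty$. Condition (I) is weaker than the assumption in [Fo], and allows sharp interfaces.

**The constant.** Formula (3) disagrees with [Fo] even for bounded environments. With $\rho_x=N_xS_x/a$ we have $\gamma=\gamma_{\rm F}\,\mathbb E\rho_0^2$. So $\gamma>\gamma_{\rm F}$ unless $N_0S_0$ is constant.

The discrepancy arises in [Fo, §3.3]. There the rescaled time that two walks spend together is asserted to converge to Brownian local time because the paths converge. But both walks are at $x$ with probability asymptotically proportional to $\rho_x^2$, and this produces the factor $\mathbb E\rho_0^2$. As a check, on a finite ring $\sum_x\rho_xp_t(x)$ is a martingale whose bracket grows at rate $\sum_x\rho_x^2p_t(x)(1-p_t(x))/(\lambda N_x)$, and (3) equals $\mathbb E[\rho_0^2/N_0]$. The same expression occurs in Nagylaki's strong-migration limit [Na].

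By Cauchy–Schwarz,

$$
1/\gamma\le\mathbb EN_0,
$$

with equality only if $S_0$ is constant. This reverses the inequality for the effective density in [Fo]. For example, if the deme sizes alternate between $1$ and $2$, then $\gamma_{\rm F}=\frac{57}{89}<\frac23=1/\mathbb EN_0<\frac{114}{169}=\gamma$.

When $\mathbb EN_0^3=\infty$, one can ask whether a larger $\lambda_L$ gives a finite noise coefficient. For i.i.d. environments it does, with no regularity assumption on the tail.

**Theorem B (infinite third moment).** Let the $N_x$ be i.i.d. with $\mathbb E[N_0^2+N_0^{-1}]<\infty$ and $\mathbb EN_0^3=\infty$. For deterministic $\lambda_L\ge L$, set

$$
\gamma_L=L\;\mathbb E\left[\left(\frac{a^2\lambda_L}{N_0^3}+\frac1{\pi\sigma^2}\log\Big(2+\frac L{N_0^2}\Big)\right)^{-1}\right]. \tag{4}
$$

If $\gamma_L\to\gamma\in[0,\infty]$ and (I) holds, then the quenched law of $u^L$ on $C([0,\infty),\mathcal M)$ converges weakly, in $\mathbb P$-probability, to the law of $\mathrm{WF}(\sigma^2,\gamma)$ started from $u_0$. Every $\gamma\in(0,\infty)$ is attained by some sequence $\lambda_L$.

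Together, the two theorems show that for i.i.d. deme sizes some choice of $\lambda_L$ gives (2) with $\sigma^2,\gamma\in(0,\infty)$ **if and only if** $\mathbb E[N_0^2+N_0^{-1}]<\infty$.

**Corollary C (power tails).** Let the $N_x$ be i.i.d. with $\mathbb EN_0^{-1}<\infty$ and $\mathbb P(N_0>v)\sim c_0v^{-\alpha}$. If $2<\alpha<3$, Theorem B applies with

$$
\lambda_L=L^{3/\alpha}(\log L)^{1-3/\alpha},\qquad
\gamma=c_0\,a^{-2\alpha/3}\Big(\frac{1-2/\alpha}{\pi\sigma^2}\Big)^{\alpha/3-1}\frac{\pi\alpha/3}{\sin(\pi\alpha/3)} .
$$

If $\alpha=3$, it applies with $\lambda_L=L\log L$ and $\gamma=c_0/a^2$.

For $\alpha<3$, formula (3) might suggest taking $\lambda_L=L^{3/\alpha}$, with noise carried by a stable random measure. In fact that scaling gives the deterministic heat equation, since (4) then tends to $0$. The reason is that a pair of lineages is a planar process, so a single deme has small capacity however strong its noise. The mechanism is analogous to the "strange term" of Cioranescu and Murat [CM] in perforated domains.

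Section 2 collects estimates for one lineage. Section 3 reduces both theorems to a Wright–Malécot formula for two lineages. Section 4 gives a capacity criterion for that formula, which is verified in Sections 5 and 6. We assume $a,b<\infty$ everywhere except in §5.2.

## 2. One lineage

Put $D=\sigma^2/2$, $\rho_x=N_xS_x/a$ and $r_x=(bN_xN_{x+1})^{-1}$. Define $s_0=0$ and $s_{x+1}-s_x=r_x$. With $\nabla f(x)=f(x+1)-f(x)$,

$$
\mathcal Lf(x)=\frac D{\rho_x}\Big(\frac{\nabla f(x)}{r_x}-\frac{\nabla f(x-1)}{r_{x-1}}\Big).
$$

Let $\xi$ be the walk with generator $\mathcal L$, and $P_t$ its semigroup. Set

$$
h_t(x,y)=\frac{P_x(\xi_t=y)}{\rho_y},\qquad h^L_t=L\,h_{L^2t},\qquad X^L_t=\frac{\xi_{L^2t}}L .
$$

The operator $\mathcal L$ is bounded and self-adjoint on $\ell^2(\rho)$. By the spectral theorem, $h_t(x,x)$ decreases in $t$, $h_t(x,y)^2\le h_t(x,x)h_t(y,y)$, and

$$
D\sum_y\frac{(h_t(x,y+1)-h_t(x,y))^2}{r_y}\le \frac{h_t(x,x)}t .
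$$

For a finite interval $I\subset\mathbb Z$ write $\rho(I)=\sum_{y\in I}\rho_y$ and $r(I)=s_{\max I}-s_{\min I}$. Compare $h_t(x,y)$ with its $\rho$-average over $I$. Cauchy–Schwarz gives

$$
\Big|h_t(x,y)-\frac{P_x(\xi_t\in I)}{\rho(I)}\Big|\le\Big(\frac{r(I)\,h_t(x,x)}{Dt}\Big)^{1/2},\qquad y\in I. \tag{5}
$$

Taking $y=x\in I$ and using $\sqrt{AB}\le(A+B)/2$, we get

$$
h_t(x,x)\le\frac2{\rho(I)}+\frac{r(I)}{Dt}. \tag{6}
$$

Also $\mathcal L|s-s_x|=(2D/\rho_x)\mathbf 1_{\{x\}}$. Localisation and Fatou's lemma therefore give

$$
E_x|s_{\xi_t}-s_x|\le2D\int_0^th_u(x,x)\,du. \tag{7}
$$

Call a sequence of environments indexed by $L$ *homogenizing* if $s_x\to\pm\infty$ as $x\to\pm\infty$ in each of them, and if both

$$
\mu_L=\frac1L\sum_x\rho_x\delta_{x/L}\qquad\text{and}\qquad\frac1L\sum_xr_x\delta_{x/L}
$$

converge vaguely to Lebesgue measure. The constants $a,b$ are kept fixed in this definition. By the ergodic theorem, almost every environment is homogenizing as a constant sequence.

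The next lemma uses the methods of Stone [St] and Croydon–Hambly [CH].

**Lemma 1.** Consider a homogenizing sequence, and let $x_L/L\to x$, $y_L/L\to y$ and $t_L\to t>0$.

(a) If $\xi_0=x_L$, then $X^L$ converges in law to Brownian motion with variance $\sigma^2$ started at $x$.

(b) $h^L_{t_L}(x_L,y_L)\to g_t(x-y)$.

*Proof.* The process $s_{\xi_{L^2t}}/L$ is a Brownian motion of variance $\sigma^2$, time-changed by the inverse of $t\mapsto L^{-1}\sum_z\rho_z\,\ell_t(s_z/L)$. Here $\ell_t(\cdot)$ is the occupation density of the Brownian motion. It is jointly continuous and has compact support in space. Also $s_{\lfloor Lz\rfloor}/L\to z$ locally uniformly. So the clock converges locally uniformly to $\int\ell_t(z)\,dz=t$. This proves (a).

By (6) with $I=[x_L,x_L+L]$, the sequence $h^L_{t_L}(x_L,x_L)$ is bounded. Apply (5) with $I=[y_L,y_L+\varepsilon L]$. By (a), every limit point of $h^L_{t_L}(x_L,y_L)$ is within $C\sqrt\varepsilon$ of $\varepsilon^{-1}\int_y^{y+\varepsilon}g_t(x-z)\,dz$. Let $\varepsilon\to0$. ∎

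Call a site $x$ *$M$-regular* if, for every integer $k\ge1$,

$$
\rho([x,x+k-1])\ge k/M,\qquad (k-1)/M\le s_{x+k}-s_x\le Mk.
$$

By the ergodic theorem, $\mathbb P(0\text{ is }M\text{-regular})\to1$ as $M\to\infty$. The definition places no upper bound on $N_x$.

**Lemma 2.** If $x\ne z$ are $M$-regular, then

$$
h_t(x,x)\le C_M(1+t)^{-1/2},\qquad h_t(x,z)\le C_M\,(t|x-z|)^{-1/3}.
$$

In particular, $\int_0^\delta h^L_t(x,z)^2\,dt\le C_M\,\delta^{1/3}\,|(x-z)/L|^{-2/3}$.

*Proof.* The first bound follows from $h_t(x,x)\le1/\rho_x\le M$ and from (6) with an interval of $\lceil\sqrt t\rceil$ sites starting at $x$. It implies the second bound when $|x-z|=1$.

By symmetry we may now assume $d=z-x\ge2$. For $l>0$ take $I=[z,z+\lceil l\rceil-1]$. Then $\rho(I)\ge l/M$ and $r(I)\le Ml$. By (7) and Markov's inequality, $P_x(\xi_t\in I)\le C_M\sqrt t/d$. So (5) gives

$$
h_t(x,z)\le C_M\big(t^{1/2}d^{-1}l^{-1}+l^{1/2}t^{-3/4}\big).
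$$

Choose $l=t^{5/6}d^{-2/3}$. ∎

## 3. From two lineages to the whole process

Take independent walks $\xi^1,\dots,\xi^k$. Each pair receives *marks* at rate $1/(\lambda_LN_z)$ while both of its members are at $z$. Let $L^2T^L_{ij}$ be the time of the first mark of the pair $i<j$, and define $\mathcal I^L_t$ from these times as in §1.2. The moment duality [Sh] reads

$$
E\prod_{i=1}^kp_{L^2t}(x_i)=E_{\mathbf x}\prod_{i\in\mathcal I^L_t}p_0(\xi^i_{L^2t}). \tag{8}
$$

It holds without bounds on $N$. Indeed, by Itô's formula the left side is a bounded solution of the backward equation of the coalescing walks, and these do not explode.

Define

$$
w_L(x,y)=E_{x,y}\,e^{-T^L_{12}},\qquad w_\gamma(x)=\frac{\gamma}{\gamma+2\sigma}\,e^{-|x|/\sigma},
$$

with prefactor $1$ when $\gamma=\infty$. For $F$ on $\mathbb Z^2$ let

$$
\|F\|_{L,R}=L^{-2}\sum_{|x|,|y|\le RL}\rho_x\rho_y\,|F(x,y)|.
$$

Inside this norm, $w_\gamma$ is evaluated at $(x-y)/L$.

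**Proposition 3.** For almost every environment, the following holds along any sequence $L\to\infty$. Suppose that $\lambda_L\ge L$, that (I) holds, and that for some $\gamma\in[0,\infty]$,

$$
\|w_L-w_\gamma\|_{L,R}\to0\quad\text{for every }R. \tag{W}
$$

Then $u^L\Rightarrow\mathrm{WF}(\sigma^2,\gamma)$ started from $u_0$.

*Proof.* **Step 1: convergence of genealogies.** Fix non-negative, non-zero $\phi_1,\dots,\phi_k\in C_c(\mathbb R)$. Start the walks independently, with $\xi^i_0$ distributed proportionally to $\phi_i(x/L)\rho_x$. The rescaled paths and the times $T^L_{ij}\in[0,\infty]$ are jointly tight. We show that every limit point $(B,(T_{ij}))$ has the law described in §1.2.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $B$ and the processes $\mathbf 1_{\{T_{ij}\le t\}}$. By the Markov property and Lemma 1(a), $B$ is an $(\mathcal F_t)$-Brownian motion in $\mathbb R^k$. Its initial law has a density. We have $B^i=B^j$ at time $T_{ij}$ whenever this time is finite. Hence $T_{ij}>0$, and $T_{ij}$ has no atom in $(0,\infty)$. Subspaces of codimension two are polar, so the finite $T_{ij}$ are almost surely distinct.

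Fix a pair, and write $T=T_{ij}$, $\ell=\ell^{ij}$, $V=B^i-B^j$. Since $\rho$ is invariant, the law of $(\xi^i_{L^2t},\xi^j_{L^2t})$ is bounded by $C\rho_x\rho_y/L^2$. So (W) and tightness allow us to replace $w_L$ by $w_\gamma$ in the Markov property at time $L^2t$. Test this identity against bounded continuous functions of the paths up to time $t$ and of all the $T^L_{i'j'}\wedge t$. In the limit we obtain

$$
E[e^{-T}\mid\mathcal F_t]=e^{-T}\mathbf 1_{\{T\le t\}}+e^{-t}w_\gamma(V_t)\mathbf 1_{\{T>t\}}. \tag{9}
$$

Suppose $\gamma=\infty$. Then (9) shows that $Ee^{-T}=Ee^{-\tau}$, where $\tau$ is the first zero of $V$. Since $T\ge\tau$, we get $T=\tau$.

Suppose $\gamma<\infty$. In the sense of distributions,

$$
\sigma^2w_\gamma''-w_\gamma=-\gamma\,(1-w_\gamma(0))\,\delta_0 .
$$

The right side of (9) equals $e^{-(t\wedge T)}w_\gamma(V_{t\wedge T})+(1-w_\gamma(0))e^{-T}\mathbf 1_{\{T\le t\}}$. The Itô–Tanaka formula therefore shows that $\mathbf 1_{\{T\le t\}}-\gamma\ell_{t\wedge T}$ is a local martingale. Hence so is $Z^{ij}_t=\mathbf 1_{\{T>t\}}e^{\gamma\ell_t}$.

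Fix numbers $t_{ij}\ge0$ and put $Z_t=\prod_{i<j}Z^{ij}_{t\wedge t_{ij}}$. The factors have finite variation and no common jumps, so $Z$ is a local martingale of finite variation. It is dominated by the integrable variable $\exp(\gamma\sum\ell^{ij}_{t_{ij}})$. If $F$ is a bounded function of $B$, then $E[F\mid\mathcal F_t]$ is continuous by Itô's representation theorem, so its bracket with $Z$ vanishes. Therefore $E[FZ_\infty]=EF$. This says that

$$
P(T_{ij}>t_{ij}\text{ for all }i<j\mid B)=\exp\Big(-\gamma\sum_{i<j}\ell^{ij}_{t_{ij}}\Big),
$$

which is the required law.

**Step 2: convergence of the weighted process.** Let

$$
\tilde u^L_t=\frac1L\sum_x\rho_x\,p_{L^2t}(x)\,\delta_{x/L}\ \le\ \mu_L .
$$

Take any deterministic initial data such that $\tilde u^L_0\to u$ vaguely. By Lemma 1, $P_{L^2\delta}\,p_0^L(x_L)\to(g_\delta*u)(x)$ whenever $\delta>0$ and $x_L/L\to x$.

Integrate (8) against the initial laws of Step 1. By the Markov property, the right side differs from

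$$
E\prod_{i\in\mathcal I^L_{t-\delta}}(P_{L^2\delta}\,p^L_0)(\xi^i_{L^2(t-\delta)})
$$

by at most $\sum_{i<j}P(t-\delta<T^L_{ij}\le t)$. The same comparison holds for the Brownian system. Let $L\to\infty$, using Step 1, and then let $\delta\to0$. The moments of $\tilde u^L_t$ converge to (1), so its law converges to the transition law of $\mathrm{WF}(\sigma^2,\gamma)$ from $u$.

This holds for every convergent sequence of initial data. The Markov property and the extended continuous mapping theorem then give convergence of finite-dimensional distributions, by induction on the number of times.

For tightness, let $0\le\phi\in C_c(\mathbb R)$, $\phi_L=\phi(\cdot/L)$ and $\delta_L\to0$. By reversibility, uniformly in the initial state,

$$
|E\langle\tilde u^L_{\delta_L}-\tilde u^L_0,\phi\rangle|\le\frac1L\sum_x\rho_x|P_{L^2\delta_L}\phi_L-\phi_L|(x)=\frac2L\sum_x\rho_x(\phi_L-P_{L^2\delta_L}\phi_L)^+(x).
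$$

By (8), again uniformly in the initial state,

$$
\operatorname{Var}\langle\tilde u^L_{\delta_L},\phi\rangle\le\frac1{L^2}\sum_{x,y}\rho_x\rho_y\,\phi_L(x)\phi_L(y)\,P_{x,y}(\text{the walks meet by time }L^2\delta_L).
$$

Both bounds involve only starting points in the support of $\phi_L$, and both tend to $0$ by Lemma 1(a). The strong Markov property and Aldous' criterion give tightness of $\langle\tilde u^L,\phi\rangle$. The bound $\tilde u^L_t\le\mu_L$ gives compact containment. All paths are continuous, so $\tilde u^L\Rightarrow\mathrm{WF}(\sigma^2,\gamma)$ started from $u$.

**Step 3: removal of the weights.** It remains to show that, for $\phi\in C_c^\infty(\mathbb R)$ and $t_0>0$,

$$
\sup_{t\le t_0}|\langle\tilde u^L_t-u^L_t,\phi\rangle|\to0\quad\text{in probability}. \tag{10}
$$

At $t=0$ this also gives $\tilde u^L_0\to u_0$, as Step 2 requires.

Write $|f|_L=L^{-1}\sum_xe^{-|x|/L}|f(x)|$. We first claim that if $0\le f_L\le1$ and $|\nabla f_L|_L\to0$, then

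$$
\frac1L\sum_x\phi(x/L)(\rho_x-1)f_L(x)\to0 .
$$

By ergodicity, coboundaries of bounded functions are dense in the mean-zero subspace of $L^1(\mathbb P)$. So we can write $\rho_x-1=\nabla F(x)+e_x$ with $F,e$ stationary, $F$ bounded and $\mathbb E|e_0|<\varepsilon$. The contribution of $\nabla F$ tends to $0$ by summation by parts. That of $e$ is asymptotically at most $\varepsilon\int|\phi|$. This proves the claim. Hence (10) follows once we show that

$$
\sup_{t\le t_0L^2}|\nabla p_t|_L\to0\quad\text{in probability}. \tag{11}
$$

Fix $\tau\in\mathbb N$. Let $\Omega_x$ be the largest oscillation of the martingale part of $p_\cdot(x)$ over a subinterval of $[0,t_0L^2]$ of length at most $\tau$. Since $0\le p\le1$ and $|\mathcal Lp|\le m$, we always have $\Omega_x\le1+m\tau$. If $N_x\ge\eta$, the bracket of this martingale grows at rate at most $1/(4L\eta)$. The exponential martingale inequality then gives $P(\Omega_x>\eta)\le CL^2e^{-cL}$, with $c=c(\eta,\tau)>0$. By the ergodic theorem,

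$$
\limsup_LE|\Omega|_L\le2\eta+2(1+m\tau)\,\mathbb P(N_0<\eta).
$$

Letting $\eta\to0$ shows that $|\Omega|_L\to0$ in probability.

We have $|\mathcal Lf|_L\le7m|f|_L$, $|\mathcal Lf|_L\le4m|\nabla f|_L$ and $|\nabla f|_L\le4|f|_L$. By Gronwall's lemma,

$$
|p_t-P_{t-s}p_s|_L\le e^{7m\tau}|\Omega|_L\qquad(0\le s\le t\le t_0L^2,\ t-s\le\tau).
$$

For $t\le\tau$, take $s=0$. We have $|P_tp_0-p_0|_L\le C_\tau|\nabla p_0|_L$, and $|\nabla p^L_0|_L\to0$ by (I). This proves (11) for these $t$.

For $t\ge\tau$, take $s=t-\tau$. Let $\beta_\tau(x)$ be the probability that independent walks from $x$ and $x+1$ have not met by time $\tau$. Coupling gives $|\nabla P_\tau f|\le\beta_\tau$ for $0\le f\le1$. Thus

$$
|\nabla p_t|_L\le|\beta_\tau|_L+4e^{7m\tau}|\Omega|_L,\qquad |\beta_\tau|_L\to2\,\mathbb E\beta_\tau(0).
$$

By Lemma 1(a), two walks started at $0$ and $1$ eventually change order. They cannot do so without meeting. So $\mathbb E\beta_\tau(0)\to0$ as $\tau\to\infty$, which proves (11).

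The ergodic theorem was applied to countably many stationary sequences, none of which depends on $\lambda_L$ or on the initial data. ∎

## 4. A capacity criterion

Fix a homogenizing environment. For weights $\kappa_z=\kappa^L_z\in[0,\infty)$, let two independent walks receive marks at rate $\kappa_z/\rho_z^2$ while both are at $z$. Let $\zeta$ be an independent $\mathrm{Exp}(1)$ variable. Write $w^\kappa_L(x,y)$ for the probability of a mark before time $L^2\zeta$. Then $w_L=w_L^\kappa$ for

$$
\kappa_z=\frac{\rho_z^2}{\lambda_LN_z}=\frac{N_zS_z^2}{a^2\lambda_L}. \tag{12}
$$

There are finitely many marks before time $L^2\zeta$. Put $\nu_z=\kappa_z(1-w_L^\kappa(z,z))$. By the Markov property,

$$
P_{x,y}\big(\text{the last mark before }L^2\zeta\text{ is at site }z\text{ and rescaled time in }dt\big)=e^{-t}h^L_t(x,z)h^L_t(y,z)\,\nu_z\,dt. \tag{13}
$$

The total mass of (13) is $w^\kappa_L(x,y)$. Define

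$$
G_L(x,z)=\int_0^\infty e^{-t}h^L_t(x,z)^2\,dt,\qquad q_z=\frac{\kappa_z}{1+\kappa_zG_L(z,z)} .
$$

We call $q_z$ the *capacity* of $z$. By (13), $w^\kappa_L(x,x)=\sum_zG_L(x,z)\nu_z$. Substitute this in the definition of $\nu_x$ and move the term $z=x$ to the left side. This gives the exact identity

$$
\nu_x=q_x\Big(1-\sum_{z\ne x}G_L(x,z)\,\nu_z\Big). \tag{14}
$$

In particular, $0\le\nu_x\le q_x\le\kappa_x$.

Summing (13) against $\rho_x\rho_y/L^2$ gives $L^{-2}\sum_{x,y}\rho_x\rho_yw^\kappa_L(x,y)=\sum_z\nu_z\le\sum_zq_z$. Also $w^\kappa_L\le w_L^{\kappa+\kappa'}\le w_L^\kappa+w_L^{\kappa'}$. Split $\kappa'$ at distance $R'L$ from the origin. If $q'$ denotes the capacities of $\kappa'$, we obtain

$$
\|w_L^{\kappa+\kappa'}-w_L^\kappa\|_{L,R}\le\sum_{|z|\le R'L}q'_z+\epsilon_L(R,R'). \tag{15}
$$

Here

$$
\epsilon_L(R,R')=\mu_L([-R,R])^2\max_{|x|\le RL}P_x\Big(\sup_{t\le\zeta}|X^L_t|>R'\Big),
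$$

and $\lim_{R'\to\infty}\limsup_L\epsilon_L(R,R')=0$ by Lemma 1(a).

**Proposition 4.** Suppose that $\sum_zq_z\delta_{z/L}\to\gamma\,dz$ vaguely, with $\gamma<\infty$. Suppose that for each $M\in\mathbb N$ there are sets $A_M=A_{M,L}$ of $M$-regular sites such that, for every $R$,

$$
\lim_{M\to\infty}\limsup_L\sum_{|z|\le RL,\ z\notin A_M}q_z=0, \tag{16}
$$

$$
\limsup_L\sum_{\substack{x,z\in A_M\cap[-RL,RL]\\x\ne z}}q_xq_z\,\Big|\frac{x-z}L\Big|^{-2/3}<\infty\quad\text{for every }M. \tag{17}
$$

Then $\|w_L^\kappa-w_\gamma\|_{L,R}\to0$ for every $R$.

*Proof.* It suffices to prove the conclusion along a subsequence of any given subsequence. Let $w^M_L$ and $\nu^M$ correspond to the weights $\kappa\mathbf 1_{A_M}$, whose capacities are $q\mathbf 1_{A_M}$. By a diagonal argument we may assume that, for every $M$,

$$
\sum_z\nu^M_z\delta_{z/L}\to f_M(z)\,dz,\qquad\sum_{z\in A_M}q_z\delta_{z/L}\to\gamma_M(z)\,dz,\qquad0\le f_M\le\gamma_M\le\gamma .
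$$

By (16), $\gamma_M\to\gamma$ in $L^1_{\rm loc}$.

For $\delta\ge0$ define

$$
U^L_\delta(x,y)=\int_\delta^\infty e^{-t}\sum_zh^L_t(x,z)h^L_t(y,z)\,\nu^M_z\,dt,
$$

$$
U_\delta f(x,y)=\int_\delta^\infty e^{-t}\!\int g_t(x-z)g_t(y-z)f(z)\,dz\,dt .
$$

If $\delta>0$, $x_L/L\to x$ and $y_L/L\to y$, then

$$
U^L_\delta(x_L,y_L)\to U_\delta f_M(x,y). \tag{18}
$$

Indeed, Lemma 1(b) handles the region $t\le K$, $|z|\le KL$. By (13), the rest is at most $e^{-K}+P_{x_L}(\sup_{t\le\zeta}|X^L_t|>K)$, which is small for large $K$.

*Off the diagonal.* By (13), $w^M_L-U^L_\delta$ is non-negative and at most the probability that the walks meet by time $L^2\delta$. Letting $\delta\to0$ in (18), we get $w^M_L(x_L,y_L)\to U_0f_M(x,y)$ when $x\ne y$. Hence

$$
\|w^M_L-w_\gamma\|_{L,R}\to\int_{[-R,R]^2}|U_0f_M(x,y)-w_\gamma(x-y)|\,dx\,dy. \tag{19}
$$

*On the diagonal.* For $x\in A_M$ with $|x|\le RL$, Lemma 2 and (13) give

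$$
\begin{aligned}
\Big|\sum_{z\ne x}G_L(x,z)\nu^M_z-U^L_\delta(x,x)\Big|
\le{}& q_x\,h^L_\delta(x,x)^2+P_x\Big(\sup_{t\le\delta}|X^L_t-X^L_0|\geq1\Big)\\
&+C_M\,\delta^{1/3}\sum_{\substack{z\in A_M\setminus\{x\}\\|z|\le(R+1)L}}q_z\Big|\frac{x-z}L\Big|^{-2/3}.
\end{aligned}
$$

The three terms account respectively for $z=x$ and $t>\delta$, for distant $z$ and $t\le\delta$, and for the other $z\ne x$ and $t\le\delta$.

The first term tends to $0$ uniformly in $x$, because the limit of $\sum q_z\delta_{z/L}$ has no atoms. The second tends to $0$ uniformly as $L\to\infty$ and then $\delta\to0$. The third, summed against $q_x$, is $O(\delta^{1/3})$ by (17).

Now sum (14) for $\nu^M$ against a compactly supported test function. Let $L\to\infty$, using (18), and then let $\delta\to0$. We obtain

$$
f_M=\gamma_M\,(1-\Gamma*f_M)\quad\text{a.e.},\qquad\Gamma(x)=\int_0^\infty e^{-t}g_t(x)^2\,dt .
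$$

*The limit $M\to\infty$.* We have $\Gamma\in L^1$ and $\int\Gamma=\int_0^\infty e^{-t}g_{2t}(0)\,dt=1/(2\sigma)$. So every weak-\* limit point $f\in L^\infty$ of $(f_M)$ solves $f+\gamma\,\Gamma*f=\gamma$.

The function $\Gamma$ is a mixture of centred Gaussians, so $\widehat\Gamma\ge0$. By Wiener's lemma, $\delta_0+\gamma\Gamma$ is invertible in the convolution algebra $\mathbb C\delta_0+L^1$. The equation therefore has a unique bounded solution, namely the constant $f=2\sigma\gamma/(2\sigma+\gamma)$. It follows that, pointwise and boundedly,

$$
U_0f_M(x,y)\to f\int_0^\infty e^{-t}g_{2t}(x-y)\,dt=\frac f{2\sigma}\,e^{-|x-y|/\sigma}=w_\gamma(x-y).
$$

So the right side of (19) tends to $0$ as $M\to\infty$. Finally, (15) and (16) give $\lim_M\limsup_L\|w^\kappa_L-w^M_L\|_{L,R}=0$. ∎

## 5. Proof of Theorem A

### 5.1 The case $a,b<\infty$

Let $k_z\ge0$ be any integrable stationary function of the environment, and take $\kappa_z=k_z/L$. Let $A_M$ be the set of $M$-regular sites with $k_z\le M$. On $A_M$, Lemma 2 gives

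$$
G_L(z,z)=\int_0^\infty e^{-t/L^2}h_t(z,z)^2\,dt\le C_M\log L .
$$

So $q_z=(1-o(1))\kappa_z$ uniformly on $A_M$. By the ergodic theorem,

$$
\sum_{|z|\le RL,\ z\notin A_M}q_z\le\frac1L\sum_{|z|\le RL,\ z\notin A_M}k_z\longrightarrow2R\,\mathbb E[k_0;\,0\notin A_M],
$$

and this limit tends to $0$ as $M\to\infty$. Thus (16) holds, and $\sum q_z\delta_{z/L}\to(\mathbb Ek_0)\,dz$. Condition (17) holds because $q_z\le M/L$ on $A_M$. By Proposition 4, almost surely,

$$
\|w_L^{k/L}-w_{\mathbb Ek_0}\|_{L,R}\to0\quad\text{for every }R. \tag{20}
$$

By (12), the model corresponds to $k_z=N_zS_z^2/a^2$, whose mean is the constant $\gamma$ in (3). If $\gamma<\infty$, then (20) is (W).

If $\gamma=\infty$, apply (20) to $k\wedge K$. This bounds $w_L$ below by functions converging to $w_{\mathbb E[k_0\wedge K]}$, which increases to $w_\infty$ as $K\to\infty$. In the other direction, the first mark cannot precede the first meeting. So Lemma 1(a) gives

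$$
\limsup_Lw_L(x_L,y_L)\le w_\infty(x-y)\quad\text{whenever }x_L/L\to x,\ y_L/L\to y. \tag{21}
$$

Thus (W) holds in this case too. Proposition 3 now proves (3).

### 5.2 The case $ab=\infty$

Here we use the unnormalised quantities $\rho_x=N_xS_x$, $r_x=(N_xN_{x+1})^{-1}$ and $D=m$. Let $I$ be a finite interval with $y=\max I<z$, and let $\tau_z$ be the hitting time of $z$. By reversibility of the walk killed at $z$,

$$
\sum_{x\in I}\rho_xP_x(\tau_z\le t)=\frac D{r_{z-1}}\int_0^tP_{z-1}(\xi_u\in I,\ u<\tau_z)\,du\le\frac{Dt}{s_z-s_y}.
$$

The last step uses $P_{z-1}(\tau_y<\tau_z)=r_{z-1}/(s_z-s_y)$. The probability $P_x(\tau_z\le t)$ increases with $x\le z$. Hence

$$
P_x(\tau_z\le t)\le\frac{Dt}{\rho(I)\,(s_z-s_y)}\qquad(x\le\min I). \tag{22}
$$

Divide the line into blocks of length $\varepsilon L/4$. A walk that starts in $[-RL,RL]$ and moves a distance $\varepsilon L$ to the right crosses two consecutive blocks. The number of possible pairs of blocks is bounded in $L$. Take $I$ to be the first block and $z$ the right end of the second.

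By the ergodic theorem, with truncation when a mean is infinite, $\rho(I)/L\to\varepsilon a/4$ and $(s_z-s_y)/L\to\varepsilon b/4$. Since $ab=\infty$, the bound (22) and its mirror image give

$$
\max_{|x|\le RL}P_x\Big(\sup_{u\le t}|X^L_u-X^L_0|>\varepsilon\Big)\to0 .
$$

By (8) with $k=1$, $E\langle u^L_t,\phi\rangle\to\langle u_0,\phi\rangle$. Walks started a macroscopic distance apart meet by time $L^2t$ with vanishing probability. So (8) with $k=2$ gives $\operatorname{Var}\langle u^L_t,\phi\rangle\to0$, whatever $\lambda_L$ is. ∎

## 6. Proof of Theorem B and Corollary C

In this section the $N_x$ are i.i.d. and satisfy the assumptions of Theorem B.

### 6.1 The Green function at a large deme

Let $G^v_L$ be the value of $G_L(0,0)$ when $N_0$ is replaced by $v$. Put

$$
\bar G_L(v)=\frac1{\pi\sigma^2}\log\Big(2+\frac L{v^2}\Big).
$$

**Lemma 5.** There are a constant $c>0$ and finite random variables $M^*$ and $Y\ge2$, depending only on $(N_x)_{x\ne0}$, such that $\mathbb EY<\infty$ and almost surely:

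(i) the site $0$ is $M^*$-regular for every value $N_0=v\ge1$;

(ii) $G^v_L/\bar G_L(v)\to1$ as $L/v^2\to\infty$, uniformly in $v\ge1$;

(iii) $G^v_L\ge c\,(\log_2(L/v^2)-Y)$ for all $v\ge1$ and all $L$.

*Proof.* (i) For $v\ge1$ we have $\rho_0\ge1/a$, $\rho_x\ge N_x^2/a$ and $0<r_0\le1/(bN_1)$. Now apply the ergodic theorem to $(N_x^2)_{x\ge1}$ and $(r_x)_{x\ge1}$.

(ii) Let $v_n\ge1$ and $t_n/v_n^4\to\infty$. Setting $N_0=v_n$ changes three of the $\rho_x$ by $O(v_n^2)=o(\sqrt{t_n})$ and two of the $r_x$ by $O(1)$. So these environments are homogenizing at the scales $\sqrt{t_n}$. Lemma 1(b) gives $\sqrt{t_n}\,h_{t_n}(0,0)\to(2\pi\sigma^2)^{-1/2}$.

Consequently, for each $\varepsilon>0$ there is a random $K$ such that

$$
|2\pi\sigma^2t\,h_t(0,0)^2-1|\le\varepsilon\qquad\text{for all }v\ge1,\ t\ge Kv^4 .
$$

Recall that $G_L^v=\int_0^\infty e^{-t/L^2}h_t(0,0)^2\,dt$. Since $h_t(0,0)\le1/\rho_0\le a/v^2$, the range $t\le Kv^4$ contributes at most $Ka^2$. Moreover $\int_{Kv^4}^\infty e^{-t/L^2}\,dt/t=2\log(L/v^2)+O_K(1)$. This proves (ii).

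(iii) Call $k=2^j$, $j\ge1$, *good* if

$$
\sum_{0<|x|\le k}N_x^2\le K_0k,\qquad s_k-s_1\ge k/K_0,\qquad s_{-1}-s_{-k}\ge k/K_0 .
$$

These conditions do not involve $N_0$. For i.i.d. integrable $Z_i$, truncation at $2^j$ and Chebyshev's inequality give

$$
\sum_j\mathbb P\Big(\Big|\sum_{i\le2^j}(Z_i-\mathbb EZ_i)\Big|>\varepsilon2^j\Big)<\infty .
$$

Apply this to the $N_x^2$ and to every second $r_x$. For a large constant $K_0$, the number of scales that are not good has finite mean. Let $Y$ be this number plus $2$.

Put $H(t)=t^{-1}\int_0^th_u(0,0)\,du$, a decreasing function. Let $k\ge v^2$ be good and let $t=k^2$. If $P_0(|\xi_t|\ge k)\ge\frac12$, then (7) gives $H(t)\ge c/k$. Otherwise Cauchy–Schwarz gives

$$
H(t)\ge h_{2t}(0,0)=\sum_x\rho_xh_t(0,x)^2\ge\frac1{4\rho([-k+1,k-1])}\ge\frac ck ,
$$

because $\rho([-k+1,k-1])\le3a^{-1}\sum_{|x|\le k}N_x^2\le3(K_0+1)k/a$.

In both cases $\int_{k^2/4}^{k^2}H^2\,dt\ge c'>0$. Hardy's inequality gives

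$$
G^v_L\ge e^{-1}\int_0^{L^2}h_t(0,0)^2\,dt\ge\frac1{4e}\int_0^{L^2}H(t)^2\,dt .
$$

There are at least $\log_2(L/v^2)-Y$ good scales in $[v^2,L]$, which proves (iii). ∎

### 6.2 Proof of Theorem B

If $\lambda_L/L$ is bounded along a subsequence, then Fatou's lemma and $\mathbb EN_0^3=\infty$ show that $\gamma_L\to\infty$ along it. The right side of (4) is continuous in $\lambda_L$ and decreases to $0$ as $\lambda_L\to\infty$. So for any $\gamma\in(0,\infty)$ and all large $L$, there is $\lambda_L\ge L$ with $\gamma_L=\gamma$. This proves the last assertion of the theorem.

For the main assertion it suffices to prove (W) in $\mathbb P$-probability. Every subsequence then has a further subsequence along which (W) holds almost surely, and Proposition 3 applies along it.

Assume first that $\gamma<\infty$. Then $\lambda_L/L\to\infty$ by the preceding observation.

**Step 1: simplification of the weights.** The variable $N_0S_0^2-N_0^3\ge0$ is integrable, by independence and $\mathbb EN_0^2<\infty$. Hence, almost surely,

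$$
\sum_{|z|\le RL}\frac{N_zS_z^2-N_z^3}{a^2\lambda_L}\to0 .
$$

By (15), we may replace the weights (12) by $\kappa_z=N_z^3/(a^2\lambda_L)$. Let $q_z$ be the capacities of these weights, and put

$$
\bar q_z=\big(\kappa_z^{-1}+\bar G_L(N_z)\big)^{-1}.
$$

The $\bar q_z$ are i.i.d., bounded by $\pi\sigma^2/\log2$, and satisfy $L\,\mathbb E\bar q_0=\gamma_L$. Since $\mathbb EN_0^2<\infty$,

$$
L\,\mathbb P(N_0^2>L/K)\to0\quad\text{for every }K. \tag{23}
$$

Therefore $\limsup_LL\,\mathbb E\bar q_0^2\le\gamma\pi\sigma^2/\log(2+K)$ for every $K$, so $L\,\mathbb E\bar q_0^2\to0$. By Chebyshev's inequality,

$$
\sum_z\bar q_z\delta_{z/L}\to\gamma\,dz\quad\text{vaguely, in probability}. \tag{24}
$$

**Step 2: comparison of $q$ and $\bar q$.** We claim that, for every $R$,

$$
\sum_{|z|\le RL}|q_z-\bar q_z|\to0\quad\text{in probability}. \tag{25}
$$

Since $\int_0^1g_t(0)^2\,dt=\infty$, Lemma 1(b) and Fatou's lemma give $\min_{|z|\le RL}G_L(z,z)\to\infty$ almost surely. So eventually $q_z\le1$ for all these $z$. By stationarity it suffices to prove that $L\,\mathbb E|q_0\wedge1-\bar q_0|\to0$.

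The event $\{N_0<1\}$ contributes at most $L/(a^2\lambda_L)\to0$. The event $\{N_0^2>L/K\}$ contributes $o(1)$ by (23). The remaining event contributes at most $\gamma_L\,\varepsilon(K)$, where

$$
\varepsilon(K)=\sup_{v\ge1,\ L\ge Kv^2,\ \lambda_L>0}\ \mathbb E\Big[\Big|\frac{q_0\wedge1}{\bar q_0}-1\Big|\ \Big|\ N_0=v\Big].
$$

We show that $\varepsilon(K)\to0$ as $K\to\infty$. Take any sequence of parameters with $J=\log_2(L/v^2)\to\infty$. The ratio

$$
\frac{q_0}{\bar q_0}=\frac{\kappa_0^{-1}+\bar G_L(v)}{\kappa_0^{-1}+G^v_L}
$$

lies between $1$ and $\bar G_L(v)/G^v_L$. It tends to $1$ almost surely by Lemma 5(ii). Since $\bar q_0\to0$, so does $(q_0\wedge1)/\bar q_0$.

If $Y\le J/2$, this ratio is bounded by a constant, by Lemma 5(iii). If $Y>J/2$, then

$$
\frac{q_0\wedge1}{\bar q_0}\le(\kappa_0\wedge1)\big(\kappa_0^{-1}+\bar G_L(v)\big)\le1+\bar G_L(v)\le CY .
$$

Since $\mathbb EY<\infty$, dominated convergence gives $\varepsilon(K)\to0$. This proves (25).

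**Step 3: application of the criterion.** Let $A_M$ be the set of $M$-regular sites with $q_z\le2\bar q_z$. Define

$$
\mathcal B_L(M,R)=\sum_{\substack{|z|\le RL\\z\text{ not }M\text{-regular}}}\bar q_z,\qquad
\mathcal E_L(R)=\sum_{\substack{|x|,|z|\le RL\\x\ne z}}\bar q_x\bar q_z\Big|\frac{x-z}L\Big|^{-2/3}.
$$

The sum in (16) is at most $\mathcal B_L(M,R)+3\sum_{|z|\le RL}|q_z-\bar q_z|$. The sum in (17) is at most $4\mathcal E_L(R)$.

By independence, $\sup_L\mathbb E\,\mathcal E_L(R)<\infty$. By Lemma 5(i) and $\lambda_L\geq L$, treating $N_0\ge1$ and $N_0<1$ separately,

$$
\mathbb E\,\mathcal B_L(M,R)\le(2R+1)\Big(\gamma_L\,\mathbb P(M^*>M)+a^{-2}\,\mathbb P(0\text{ is not }M\text{-regular})\Big).
$$

This tends to $0$ as $M\to\infty$, uniformly in $L$. We can therefore choose deterministic $M_j\uparrow\infty$ and $c_j>0$ such that

$$
\Theta_L=\sum_{j\ge1}\big(2^j\mathcal B_L(M_j,j)+c_j\mathcal E_L(j)\big)
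$$

has expectation bounded in $L$.

Suppose that (W) fails in probability. Then there are $R,\eta>0$ and a subsequence along which $\mathbb P(\|w_L^\kappa-w_\gamma\|_{L,R}>\eta)\ge2\eta$. Pass to a further subsequence along which (24) and (25) hold almost surely, for all radii. For a large constant $K$, each of the events

$$
\{\|w^\kappa_L-w_\gamma\|_{L,R}>\eta,\ \Theta_L\le K\}
$$

has probability at least $\eta$. So with positive probability infinitely many of them occur.

Fix such an environment, and restrict to those values of $L$. Along them, $\sum q_z\delta_{z/L}\to\gamma\,dz$ by (24) and (25). The bound $\Theta_L\le K$, together with (25), gives (16) and (17). Proposition 4 then gives $\|w^\kappa_L-w_\gamma\|_{L,R}\to0$, a contradiction. This proves the theorem for $\gamma<\infty$.

**Step 4: the case $\gamma=\infty$.** For $K<\infty$ and large $L$, choose $\lambda'_L\ge\lambda_L$ for which (4) equals $K$. By monotonicity and the finite case, $w_L$ is bounded below by functions converging to $w_K$ in probability, in each norm $\|\cdot\|_{L,R}$. Let $K\to\infty$ and use the upper bound (21). This gives (W) in probability. ∎

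### 6.3 Proof of Corollary C

Let $2<\alpha<3$. Put $v_L=(L/\log L)^{1/\alpha}$ and $\theta=(1-2/\alpha)/(\pi\sigma^2)$, so that $\lambda_L=v_L^3\log L$. On $(0,\infty)$,

$$
\frac L{\log L}\,\mathbb P(N_0/v_L\in dy)\to c_0\,\alpha\,y^{-\alpha-1}\,dy\quad\text{vaguely}.
$$

When $N_0=v_Ly$, we have $\bar q_0\log L\to(a^2y^{-3}+\theta)^{-1}$, locally uniformly in $y$.

The extreme values of $N_0$ contribute little to $\gamma_L=L\,\mathbb E\bar q_0$. Fix $\beta\in(1/\alpha,1/2)$.

- The range $N_0\le\varepsilon v_L$ contributes at most $L\,\mathbb E[N_0^3;N_0\le\varepsilon v_L]/(a^2\lambda_L)\le C\varepsilon^{3-\alpha}$.
- On $Kv_L<N_0\le L^\beta$ we have $\bar q_0\le C/\log L$, so this range contributes at most $CK^{-\alpha}$.
- The range $N_0>L^\beta$ contributes at most $CL^{1-\alpha\beta}\to0$.

Hence, substituting $x=a^2y^{-3}/\theta$,

$$
\gamma_L\to c_0\int_0^\infty\frac{\alpha\,y^{-\alpha-1}}{a^2y^{-3}+\theta}\,dy
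=\frac{c_0}\theta\Big(\frac\theta{a^2}\Big)^{\alpha/3}\,\frac\alpha3\int_0^\infty\frac{x^{\alpha/3-1}}{1+x}\,dx .
$$

The last integral equals $\pi/\sin(\pi\alpha/3)$, which gives the stated constant.

Now let $\alpha=3$ and $\lambda_L=L\log L$. Then $\mathbb E[N_0^3;N_0\le v]\sim3c_0\log v$.

- On $N_0\le L^{1/3}/\log L$ we have $\bar q_0=(1+o(1))\kappa_0$ uniformly. This range contributes $c_0/a^2+o(1)$.
- The range $L^{1/3}/\log L<N_0\le L^{1/3}\log L$ contributes $o(1)$, because $\bar q_0\le\kappa_0$.
- Larger values contribute $O((\log L)^{-3})$, because $\bar q_0$ is bounded.

So $\gamma_L\to c_0/a^2$. ∎
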